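\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

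\title[Determinants of quantum baker's maps]{On determinants of quantum baker's maps\\ and the pressure bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_N$ be the open or closed quantum baker's map with $M$ strips, without smooth cut-offs. We prove the trace formula conjectured by Toscano, Vallejos and Saraceno, evaluate all its $\log N$ coefficients in closed form, and find the large $N$ asymptotics of $\det(1-zB_N)$. It follows that the pressure bound on the spectral radius holds if and only if the number of kept strips reaches a threshold. The threshold is zero if both outer strips are removed and is of order $\log M$ otherwise. For example, if exactly the two outer strips are kept and $M\ge6$, then the bound fails, and of the order of $\log N$ eigenvalues accumulate on an explicit arc outside the pressure circle.
\end{abstract}

\maketitle

\section{Introduction and results}

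Fix an integer $M\ge2$, a non-empty alphabet $\cA\subset\{0,\dots,M-1\}$ and $\theta\in\{0,\frac12\}$. Write $e(x):=e^{2\pi ix}$ and let $\mathcal F_N$ be the unitary matrix with entries $N^{-1/2}e(-(j+\theta)(k+\theta)/N)$, $0\le j,k<N$. For $N=Mn$, the \emph{quantum baker's map} is
\begin{equation}\label{def}
B_N:=\sum_{a\in\cA}B_{N,a},\qquad B_{N,a}:=\mathcal F_N^*\diag(0,\dots,0,\mathcal F_n,0,\dots,0),
\end{equation}
where the blocks are numbered from $0$ to $M-1$ and $\mathcal F_n$ is block number $a$. The case $\theta=0$ is the quantization of Balazs and Voros \cite{BV}, and $\theta=\frac12$ is that of Saraceno \cite{Sa}. If some letters are missing, the map is \emph{open}, and its eigenvalues are a standard model for resonances in chaotic scattering \cite{NZ1,No}.

We address two questions about $B_N$. The first is whether its spectral radius obeys the \emph{pressure bound}
\begin{equation}\label{pressure}
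\limsup_{N\to\infty}\spr(B_N)\le P:=|\cA|/\sqrt M .
\end{equation}
Here $\log P$ is the topological pressure at $1/2$ of the classical map. The second is how Gutzwiller's periodic orbit formula for $\Tr B_N^T$ has to be corrected. Both are governed by diffraction at the fixed points in the corners of phase space, which belong to the \emph{corner letters} $0$ and $M-1$.

As an example, let $\cA=\{0,M-1\}$ with $M\ge6$, and put $\beta=\pi^{-1}\log M$. Corollary~\ref{cor} gives
\begin{equation}\label{example}
\lim_{N\to\infty}\spr(B_N)\ \ge\ \frac{\sqrt{1+\beta^2}\;e^{\beta\arctan(1/\beta)}}{\sqrt M}\ >\ \frac2{\sqrt M}=P .
\end{equation}
Indeed, the numerator increases with $\beta$ and equals $2.09\ldots$ for $M=6$. Thus \eqref{pressure} is false in general, and for large $M$ it is off by a factor of order $\log M$.

The pressure bound goes back to Ikawa \cite{Ik} and Gaspard and Rice \cite{GR}. It was proved for smooth hyperbolic systems by Nonnenmacher and Zworski \cite{NZ2}; see \cite{No} for smooth open maps. Dyatlov and Jin \cite{DJ} improved on it for baker's maps in which each block of \eqref{def} is multiplied on both sides by a smooth cut-off. These results do not apply to \eqref{def}. For a trapped set touching the discontinuities, the computations in \cite[Section 8]{No} give a spectral radius at or slightly above $P$. Ermann notes in \cite[Section 4.4]{Er2} that the bound is unproved for sharp openings, and in \cite{Er1} he observes numerically an exceptionally large resonance when the corner fixed point survives.

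Concerning traces, Saraceno and Voros \cite{SV} discovered $\log N$ terms for the shortest times in the closed map with $M=2$. Toscano, Vallejos and Saraceno \cite[(19), (30)]{TVS} conjectured that every word contributes a Gutzwiller term, a multiple of $\log N$ and a constant. They gave the coefficients of $\log N$ analytically for $T\le2$ and numerically for $T=3$, and left the general evaluation open.

We briefly describe the proof. For small $z$ we expand $\log\det(1-zB_N)$ into traces and read off their logarithmic growth from a scale invariant model. This technique was used by Fedele and Gebert \cite{FG}, building on Widom \cite{Wi}, for Hankel matrices whose symbols have jumps. The model is diagonalized by the Mellin transform, which was applied to the corner in \cite{SV}. Eigenvalues, however, are only visible beyond the disc in which the expansion converges. We reach them by an $O(\log N)$ bound on $\log|\det|$ up to the pressure circle and by a parametrix away from an explicit arc. The arc is an analogue of the limiting set for Toeplitz band matrices found by Schmidt and Spitzer \cite{SS} and Hirschman \cite{Hi}.

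\subsection{Model and results}
Let $g_a(q):=(q+a)/M$. A word $\ba=(a_1,\dots,a_T)$ determines a unique periodic orbit $x_i=g_{a_i}(x_{i-1})$, $x_T=x_0$, with action $\mathcal S_\ba:=\sum_{i=1}^Ta_ix_i$.

\begin{theorem}\label{thm:trace}
There are $C,c>0$ depending only on $M$, and numbers $\mu_\ba,b_\ba$ independent of $N$, such that for all words $\ba$ and all $N$
\begin{equation}\label{trace}
\Big|\Tr(B_{N,a_1}\cdots B_{N,a_T})-\frac{M^{T/2}}{M^T-1}e(N\mathcal S_\ba)-\mu_\ba\log N-b_\ba\Big|\le C^TN^{-c}.
\end{equation}
If some $a_i$ is not a corner letter, then $\mu_\ba=b_\ba=0$. Otherwise, let $2\ell$ be the number of $i$ modulo $T$ with $a_i\ne a_{i+1}$. Then
\begin{equation}\label{mu}
\mu_\ba=\frac1{2\pi i}\,\frac{M^{T/2}}{M^T-1}\prod_{k=1}^{T-1}\Big(1-\frac{\ell}{k}-\frac{iT\log M}{2\pi k}\Big).
\end{equation}
\end{theorem}

Let $\mu_T$ and $b_T$ be the sums of $\mu_\ba$ and $b_\ba$ over $\ba\in\cA^T$. For small $z$ put
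\[
\gamma(z):=\sum_{T\ge1}\frac{\mu_T}Tz^T,\qquad E(z):=\exp\Big(-\sum_{T\ge1}\frac{b_T}Tz^T\Big).
\]
The semiclassical zeta function
\[
Z_N(z):=\exp\Big(-\sum_{T\ge1}\frac{z^T}T\frac{M^{T/2}}{M^T-1}\sum_{\ba\in\cA^T}e(N\mathcal S_\ba)\Big)
\]
and its reciprocal are bounded on compact subsets of $\{|z|<1/P\}$, uniformly in $N$.

Let $\nu\in\{0,1,2\}$ be the number of corner letters in $\cA$, and let $\beta:=\frac\nu{2\pi}\log M$. For $\nu\ge1$ define, using the principal branch and continuity at $0$,
\begin{equation}\label{arc}
\lambda(\varphi):=\frac{\sin(\varphi+i\varphi/\beta)}{i\sqrt M\sinh(\varphi/\beta)}\Big(\frac{\sin(\varphi+i\varphi/\beta)}{\sin\varphi}\Big)^{-i\beta},\qquad0\le\varphi\le\frac\pi2 .
\end{equation}
Denote this arc by $\mathcal L$. We will see that $|\lambda(\varphi)|$ decreases strictly from
\[
\rho_*:=\frac{\sqrt{1+\beta^2}\;e^{\beta\arctan(1/\beta)}}{\sqrt M}\qquad\text{to}\qquad\rho_0:=\frac{\coth(\pi/(2\beta))}{\sqrt M}.
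\]
For $\nu=0$ let $\mathcal L:=\emptyset$ and $\rho_*=\rho_0:=0$. Finally, set
\[
r_0:=\max(P,\rho_0),\qquad\cD:=\{z:\ |z|<1/r_0,\ 1/z\notin\mathcal L\},\qquad R:=\max\Big(\rho_*,\limsup_{T\to\infty}|b_T|^{1/T}\Big).
\]
The set $\cD$ is a disc with at most one slit. Note that $\gamma$, $E$ and $R$ depend on $\cA$ only through its corner letters.

\begin{theorem}\label{thm:det}
The functions $\gamma$ and $E$ extend holomorphically to $\cD$. For each compact subset of $\cD$ there is $c>0$ such that, uniformly on this set,
\begin{equation}\label{det}
\det(1-zB_N)=Z_N(z)\,N^{-\gamma(z)}\big(E(z)+O(N^{-c})\big).
\end{equation}
If $\nu\ge1$ and $F$ is continuous with support in $\{|\lambda|>r_0\}$, then
\begin{equation}\label{density}
\lim_{N\to\infty}\frac1{\log N}\sum_{\lambda\in\operatorname{Spec}B_N}F(\lambda)=\frac1{\pi\log M}\int_0^{\pi/2}F(\lambda(\varphi))\,d\varphi ,
\end{equation}
where eigenvalues are counted with algebraic multiplicity.
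\end{theorem}

\begin{corollary}\label{cor}
The pressure bound \eqref{pressure} holds if and only if $|\cA|\ge\sqrt M\,R$. If it fails, then $\spr(B_N)\to R$. If $\nu=0$, then $R=0$. If $\nu\ge1$, then, with an absolute constant $C$,
\[
\frac{\log M}{2\pi}\le\sqrt M\rho_*\le\sqrt M\,R\le C\log M .
\]
\end{corollary}

\begin{remarks}
(i) For $M=2$ and $\theta=\frac12$, formula \eqref{trace} is the conjecture of \cite{TVS}. For the two constant corner words the Gutzwiller term does not depend on $N$, and in \cite{TVS} it is absorbed into the constant. For $\ba=(0,0,1)$, formula \eqref{mu} gives $\mu_\ba\approx-0.01064+0.00352\,i$, the value found numerically in \cite[Table 1]{TVS}.

(ii) Summing \eqref{mu} over all words gives, see \eqref{res},
\[
\mu_T=\frac\nu{2\pi i}\,\frac{M^{T/2}}{M^T-1}\prod_{k=1}^{T-1}\Big(1-\frac{i\beta T}k\Big).
\]

(iii) We have no closed formula for $b_T$, and we do not determine when $R=\rho_*$. In particular, we do not evaluate the criterion for $M=5$, $\cA=\{0,4\}$, where $\sqrt M\rho_*=1.97\ldots$ is just below $|\cA|$. If $P<\rho_0$, then \eqref{density} says nothing about the annulus $P<|\lambda|\le\rho_0$. Openings that are not unions of the $M$ strips, such as the general windows of \cite{Er1,Er2}, are not treated.
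\end{remarks}

From now on we write $B$ and $B_a$ for $B_N$ and $B_{N,a}$, and $N$ is large. Constants may depend on $M$, on fixed exponents and on compact sets, but not on $N$ or $T$.

\section{Proof of Theorem \ref{thm:det}}

Besides Theorem~\ref{thm:trace}, which is proved in Section~\ref{sec:trace}, we need three propositions. The first two are proved in Section~\ref{sec:props} and the third in Section~\ref{sec:model}.

\begin{proposition}\label{p:upper}
On compact subsets of $\{|z|<1/P\}$ we have $\log|\det(1-zB)|\le C\log N$.
\end{proposition}

\begin{proposition}\label{p:zeros}
The number of zeros of $\det(1-zB)$ in a compact subset of $\cD$ is bounded uniformly in $N$.
\end{proposition}

\begin{proposition}\label{p:arc}
Let $\nu\ge1$. Then $|\lambda(\varphi)|$ decreases strictly from $\rho_*$ to $\rho_0$, and
\[
\mu_T=\frac1{\pi\log M}\int_0^{\pi/2}\lambda(\varphi)^T\,d\varphi+O(\rho_0^T).
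\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:det}]
If $\nu=0$, then $\gamma=0$. Otherwise Proposition~\ref{p:arc} shows that $\cD$ is simply connected and that
\begin{equation}\label{potential}
-\gamma(z)=\frac1{\pi\log M}\int_0^{\pi/2}\log(1-z\lambda(\varphi))\,d\varphi+\gamma_1(z),
\end{equation}
with $\gamma_1$ holomorphic for $|z|<1/\rho_0$. Hence $\gamma$ extends to $\cD$. Put
\[
h_N(z):=N^{\gamma(z)}\det(1-zB)/Z_N(z),\qquad z\in\cD .
\]
Inserting \eqref{trace} into $\log\det(1-zB)=-\sum_Tz^T\Tr B^T/T$, we obtain on a small disc about $0$
\begin{equation}\label{small}
h_N=E+O(N^{-c}).
\end{equation}

The functions $U_N:=\log|\det(1-zB)|/\log N$ are subharmonic and vanish at $0$. By Proposition~\ref{p:upper} they are locally uniformly bounded above in $|z|<1/r_0$. Such a sequence is precompact in $L^1_{\rm loc}$, and its limit points are subharmonic \cite[Theorem 4.1.9]{Ho}. Every limit point is harmonic in $\cD$ by Proposition~\ref{p:zeros}, and it equals $-\Re\gamma$ near $0$ by \eqref{small}. Since $\cD$ is connected and the slit has measure zero, $U_N\to-\Re\gamma$ in $L^1_{\rm loc}(\{|z|<1/r_0\})$. Taking Laplacians and using \eqref{potential} gives \eqref{density}.

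By Hartogs' lemma (also in \cite[Theorem 4.1.9]{Ho}), $U_N\le-\Re\gamma+o(1)$ uniformly on compact subsets of $\cD$. So $|h_N|\le N^{o(1)}$ there. For $N\le N'\le2N$ we also have $h_N-h_{N'}=O(N^{-c})$ on the small disc. The two constants theorem therefore yields $h_N-h_{N'}=O(N^{-c'})$ on any given compact subset of $\cD$, with some $c'>0$. Summing over dyadic ranges, we see that $h_N$ converges at this rate. The limit is holomorphic and extends $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The disc $|z|<1/\max(P,R)$ lies in $\cD$, and $E$ has no zeros in it. By \eqref{det},
\[
\limsup_{N\to\infty}\spr(B_N)\le\max(P,R).
\]
Suppose $R>P$. If $R=\rho_*$, then $\liminf\spr(B_N)\ge R$ by \eqref{density}. If $R>\rho_*$, then $E$ is holomorphic in a neighbourhood of $|z|\le1/R$, while $\log E$ has radius of convergence $1/R$. So $E$ has a zero of modulus $1/R$, and Hurwitz's theorem gives the same conclusion.

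Only the upper bound on $R$ remains, and for it we may assume $\cA\subset\{0,M-1\}$. Let $p\ge2$, let $f$ be a trigonometric polynomial with $N$ consecutive frequencies, and let $|f|_p$ be its normalized $\ell^p$ norm on $N$ equidistant points. The Marcinkiewicz--Zygmund inequalities \cite[Chapter X.7]{Zy} state that $C^{-1}|f|_p\le\|f\|_{L^p}\le Cp|f|_p$, where the factor $p$ comes from the norm of the Riesz projection. By formula \eqref{Ba} below, $|B_af|_p\le CpM^{1/p-1/2}|f|_p$. With $p=3\log M$ we get $\spr(B_N)\le CM^{-1/2}\log M$. Either $R\le P\le2M^{-1/2}$ or $R=\lim\spr(B_N)$, so the bound follows.
\end{proof}

\section{Splitting off the diffraction}

Let $d(x):=\operatorname{dist}(x,\Z)$ for $x\in\C$, and
\[
\kappa(x):=\frac{e(\theta x)}{1-e(x)},\qquad D_N(x):=\sum_{m=0}^{N-1}e((m+\theta)x)=(1-e(Nx))\kappa(x).
\]
Then $\kappa(x+1)=e(\theta)\kappa(x)$, the function $\kappa(x)+1/(2\pi ix)$ is holomorphic for $|\Re x|<1$, and $|\kappa|\le C/d$, $|\kappa'|\le C/d^2$ for $|\Im x|\le1$.

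We identify $\C^N$ with the space $\cT$ spanned by $e((m+\theta)q)$, $0\le m<N$, through the values at the \emph{nodes} $q_j:=(j+\theta)/N$. For functions on $[0,1]$ put
\[
\cI_Nf:=\frac1N\sum_{j=0}^{N-1}f(q_j)D_N(\cdot-q_j)\in\cT,\qquad\la v,f\ra:=\frac1N\sum_{j=0}^{N-1}v(q_j)f(q_j).
\]
Thus $\cI_N$ is interpolation at the nodes. Transposes refer to the bilinear pairing $\la\cdot,\cdot\ra$. When convenient, we pass from $[0,1)$ to $[-\frac12,\frac12)$ by the rule $f(q+1)=e(\theta)f(q)$, which preserves the pairing since $e(\theta)=\pm1$. Definition \eqref{def} becomes
\begin{equation}\label{Ba}
B_af(q)=M^{-1/2}e(anq)\,\cI_n(f\circ g_a)(q).
\end{equation}
Let $\epsilon_l(y):=e(-(l+\theta)y)$. Reading off the first and the last $n$ Fourier coefficients in \eqref{Ba}, we get on the nodes in $[-\frac12,\frac12)$
\begin{equation}\label{transpose}
B_a^\top\epsilon_l(y)=\sqrt M\,\epsilon_l(My)\cdot\begin{cases}1_{a=0}\,1_{[0,1/M)}(y),&0\le l<n,\\ 1_{a=M-1}\,1_{[-1/M,0)}(y),&-n\le l<0.\end{cases}
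\end{equation}

Omitting the interpolation in \eqref{Ba} gives a weighted composition operator
\[
S_af(q):=M^{-1/2}e(anq)f(g_a(q)).
\]
The diffractive part is $K_a:=B_a-S_a$, defined on $\cT$. Let $S$ and $K$ be the sums over $a\in\cA$.

We write $K_a$ as an integral of rank one operators. Let $\cZ_0$ be the positively oriented boundary of the rectangle $[0,1]+i[-1,1]$, modified as follows. For $b\in\{0,1\}$, the segment between $b\pm i/N$ is replaced by the broken line through $b-1/(2N)$. On $\cZ_0$ put $t=t(\zeta):=\max(|\Im\zeta|,1/N)$. Let $\cZ$ be the disjoint union of $\cZ_0$ and the two circles $|\zeta-b|=2/N$, on which $t:=1/N$. The measure $|d\zeta|/t$ equals $dt/t$ on each of the four vertical segments $1/N<t<1$, and the rest of $\cZ$ has bounded measure.

\begin{lemma}\label{l:K}
Let $\omega(q):=1-e(nq-\theta)$. For $f\in\cT$ we have on $[0,1]$
\begin{equation}\label{K}
K_af=\int_\cZ\psi_\zeta\,\la v_\zeta,f\ra\,\frac{d\zeta}t .
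\end{equation}
Here, for $\zeta\in\cZ_0$,
\[
\psi_\zeta(q):=-M^{-1/2}\,t\,1_{d(q)>1/N}\,e(anq)\omega(q)\kappa(q-\zeta),\qquad v_\zeta(y):=\kappa(g_a(\zeta)-y).
\]
On the circle about $b$, $\psi_\zeta(q):=t\,1_{|q-b|\le1/N}/(2\pi i(\zeta-q))$ and
\[
v_\zeta(y):=M^{-1/2}e(an\zeta)\big(M1_{[a,a+1)}(My)D_n(\zeta+a-My)-D_N(g_a(\zeta)-y)\big).
\]
For all $\zeta\in\cZ$, $q\in[0,1]$ and all nodes $y$,
\begin{equation}\label{Kbounds}
|\psi_\zeta(q)|\le\frac{Ct}{t+d(q)},\qquad|v_\zeta(y)|\le\frac C{t+d(My)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=f\circ g_a$ and $d(q)>1/N$. The contour $\cZ_0$ encloses exactly the zeros $(k+\theta)/n$, $0\le k<n$, of $\omega$. It encloses $q$ but not $q\pm1$. The residue theorem gives Hermite's formula
\[
\cI_nh(q)-h(q)=-\omega(q)\int_{\cZ_0}\frac{h(\zeta)}{\omega(\zeta)}\kappa(q-\zeta)\,d\zeta .
\]
Since $f=\cI_Nf$, we have $h(\zeta)/\omega(\zeta)=\la v_\zeta,f\ra$. For $d(q)\le1/N$, identity \eqref{K} is Cauchy's formula for the entire function $K_af$. The bounds follow from those on $\kappa$, because $\cZ_0$ stays at distance at least $c/N$ from the relevant poles, and from $|D_N(x)|\le C/(N^{-1}+d(x))$ for $|\Im x|\le C/N$.
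\end{proof}

For $0<\sigma<1$ we use the norms
\[
\|f\|_\sigma:=\sup_{0\le q\le1}(d(q)+N^{-1})^\sigma|f(q)|,\qquad\|v\|_\sigma^*:=\frac1N\sum_j(d(q_j)+N^{-1})^{-\sigma}|v(q_j)| .
\]

\begin{lemma}\label{l:norms}
If $r>\max(P,M^{\sigma-1/2})$, then $\|S^kf\|_\sigma\le Cr^k\|f\|_\sigma$ for all $k$. Moreover,
\[
\|\psi_\zeta\|_\sigma\le Ct^\sigma,\quad\|v_\zeta\|^*_\sigma\le Ct^{-\sigma},\quad\|S_af\|_\sigma\le C\|f\|_\sigma,\quad\|\cI_Nf\|_\sigma\le C\log N\,\|f\|_\sigma,
\]
and $\|B_af\|_\sigma\le C\|f\|_\sigma$ for $f\in\cT$.
\end{lemma}

\begin{proof}
Let $m(q):=(q+N^{-1})^{-\sigma}+(1-q+N^{-1})^{-\sigma}+C_0$. Only $g_0$ comes close to $0$, and only $g_{M-1}$ comes close to $1$. Hence
\[
M^{-1/2}\sum_{a\in\cA}m\circ g_a\le M^{\sigma-1/2}(m-C_0)+2M^{\sigma+1/2}+PC_0\le rm
\]
for a large constant $C_0$. This proves the bounds on $S^k$ and $S_a$. Those on $\psi_\zeta$, $v_\zeta$ and $\cI_N$ follow by summation from \eqref{Kbounds} and the bound on $D_N$. Finally,
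\[
|K_af(q)|\le C\|f\|_\sigma\int_\cZ\frac{t^{1-\sigma}}{t+d(q)}\frac{|d\zeta|}t\le C\|f\|_\sigma(d(q)+N^{-1})^{-\sigma}.\qedhere
\]
\end{proof}

\section{Analysis of the model operator}\label{sec:model}

The model is the operation \eqref{transpose} carried out on the real line. We will see that its Mellin symbol is
\[
\Lambda_a(w):=M^{w-1/2}U^{-1}\alpha_a,\qquad\Lambda:=\sum_{a\in\cA}\Lambda_a,
\]
where, with rows and columns indexed by $\pm$,
\[
\tau:=e^{-i\pi w},\quad X:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad U:=1-\tau X,\quad\alpha_a:=\diag(1_{a=0},1_{a=M-1}).
\]
Since $U^{-1}=(1+\tau X)/(1-\tau^2)$, the symbols are bounded on closed substrips of $0<\Re w<1$. We have $\Lambda\to0$ as $\Im w\to+\infty$, and $U\to1$ as $\Im w\to-\infty$. If $\nu\ge1$, one eigenvalue of $\Lambda(w)$ is
\[
\mathfrak m(w):=\frac{M^{w-1/2}}{1-e^{-2\pi iw/\nu}}.
\]
The other is $0$ for $\nu=1$ and $M^{w-1/2}/(1+\tau)$ for $\nu=2$.

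\subsection{The arc}
For a word of corner letters, $\Tr(\Lambda_{a_T}\cdots\Lambda_{a_1})=M^{T(w-1/2)}\tau^{2\ell}(1-\tau^2)^{-T}$. The substitution $s=1-\tau^2$ turns its residue at $w=0$ into $M^{-T/2}/(2\pi i)$ times the coefficient of $s^{T-1}$ in $(1-s)^{\ell-1+iT\log M/(2\pi)}$. Thus the numbers in \eqref{mu} and their sums are
\begin{equation}\label{res}
\mu_\ba=\frac{\Res_0\Tr(\Lambda_{a_T}\cdots\Lambda_{a_1})}{1-M^{-T}},\qquad\mu_T=\frac{\Res_0\mathfrak m^T}{1-M^{-T}}.
\end{equation}
The last residue is evaluated in the same way, with $s=1-e^{-2\pi iw/\nu}$.

For $0<x<\pi/2$ we parametrize the line $\Re w=\nu x/(2\pi)$ by
\[
w(\xi):=\frac\nu{2\pi}\big(x+i\log(\cos x+\sin x\tan\xi)\big),\qquad x-\frac\pi2<\xi<\frac\pi2 .
\]
Then $1-e^{-2\pi iw/\nu}=ie^{i(\xi-x)}\sin x/\cos\xi$, so
\begin{equation}\label{curve}
\mathfrak m(w(\xi))=\frac{e^{\beta x}\cos\xi}{\sqrt M\sin x}\,e^{i\vartheta(\xi)},\qquad\vartheta(\xi):=\beta\log(\cos x+\sin x\tan\xi)-\xi+x-\frac\pi2 .
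\end{equation}

\begin{proof}[Proof of Proposition \ref{p:arc}]
Take $x=x(\varphi):=\arg\sin(\varphi+i\varphi/\beta)$, that is,
\begin{equation}\label{x}
\tan x\,\tan\varphi=\tanh(\varphi/\beta),
\end{equation}
and put $w_\pm:=w(\pm\varphi)$. Then $\cos x\pm\sin x\tan\varphi=e^{\pm\varphi/\beta}\cos x/\cosh(\varphi/\beta)$. Comparing \eqref{curve} with \eqref{arc} gives
\begin{equation}\label{wpm}
\mathfrak m(w_\pm)=\lambda(\varphi),\qquad w_+-w_-=\frac{2i\varphi}{\log M},\qquad|\lambda(\varphi)|=\frac{e^{\beta x}}{\sqrt M}\Big(1+\frac{\sin^2\varphi}{\sinh^2(\varphi/\beta)}\Big)^{1/2}.
\end{equation}
By \eqref{x}, $x$ decreases from $\arctan(1/\beta)$ to $0$. The quotient $\sin\varphi/\sinh(\varphi/\beta)$ decreases too. This proves the first assertion.

The curves $w_\pm(\varphi)$ together form a path in $0\le\Re w<\nu/4$ from the negative to the positive imaginary axis. At its ends $|1-e^{-2\pi iw/\nu}|=\tanh(\pi/(2\beta))$. We close the path along this level curve in $-\nu/4<\Re w\le0$, where $|\mathfrak m|\le\rho_0$. The resulting contour winds once around $0$ and around no other pole of $\mathfrak m$. Hence
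\[
\Res_0\mathfrak m^T=\frac1{2\pi i}\int_0^{\pi/2}\lambda(\varphi)^T\,d(w_+-w_-)+O(\rho_0^T).
\]
Also $\sqrt M\rho_*=\min_{0<x<\pi}e^{\beta x}/\sin x\le e^{\beta\pi/2}\le\sqrt M$, so that $\rho_*/M\le\rho_0$. The claim now follows from \eqref{res} and \eqref{wpm}.
\end{proof}

Let $\Sigma_\sigma$ be the union of the disc $|\lambda|\le\max(P,M^{\sigma-1/2})$ and the set of all eigenvalues of $\Lambda(w)$ with $\Re w=\sigma$. This set is compact.

\begin{lemma}\label{l:geometry}
If $|\lambda_0|>r_0$ and $\lambda_0\notin\mathcal L$, then $\lambda_0$ lies in the unbounded component of $\C\setminus\Sigma_\sigma$ for some $\sigma\in(0,\frac12)$.
\end{lemma}

\begin{proof}
For $\nu=0$ any small $\sigma$ works. Let $\nu\ge1$. Choose $\varphi\in[0,\pi/2)$ with $|\lambda(\varphi)|=\min(|\lambda_0|,\rho_*)$, and let $x=x(\varphi)$, $\sigma=\nu x/(2\pi)$. On $\Re w=\sigma$ the second eigenvalue of $\Lambda$ has modulus at most $M^{\sigma-1/2}$, and $M^{\sigma-1/2}<|\lambda_0|$ by \eqref{wpm}. If $|\lambda_0|>\rho_*$, then \eqref{curve} shows that $\Sigma_\sigma\subset\{|\lambda|<|\lambda_0|\}$, and we are done.

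Otherwise, the part of $\Sigma_\sigma$ in $|\lambda|\ge|\lambda_0|$ is the loop \eqref{curve} with $|\xi|\le\varphi$. It meets the circle $|\lambda|=|\lambda_0|$ only at $\lambda(\varphi)$. For $0\le\xi\le\varphi$, equation \eqref{x} gives
\[
\tfrac12|\vartheta(\xi)-\vartheta(-\xi)|=|\beta\operatorname{artanh}(\tan x\tan\xi)-\xi|\le\varphi<\pi/2 .
\]
We can therefore avoid the loop as follows. Move from $\lambda_0$ along the circle to $-\lambda(\varphi)$, follow $-|\mathfrak m(w(\xi))|e^{i(\vartheta(\xi)+\vartheta(-\xi))/2}$ as $\xi$ decreases from $\varphi$ to $0$, and then go radially to infinity.
\end{proof}

\subsection{Comparison with the baker's map}
Fix $\sigma,\eps$ with $0<\sigma-\eps<\sigma+\eps<1$. A \emph{profile} is a holomorphic function $p=(p_+,p_-)$ on the closed strip $|\Re w-\sigma|\le\eps$ with $\|p\|:=\sup e^{|\Im w|}|p(w)|<\infty$. Integrating over $\Re w=\sigma$, we define
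\[
h^\pm(\xi):=\frac{1_{\pm\xi>0}}{2\pi i}\int p_\pm(w)|2\pi\xi|^{-w}dw,\qquad V_p^\pm(y):=\frac1{2\pi i}\int p_\pm(w)\frac{\Gamma(1-w)}{2\pi}(\pm iy)^{w-1}dw .
\]
Then $V_p^\pm(y)=\int h^\pm(\xi)e(-\xi y)\,d\xi$ for $y\ne0$, as an improper integral. Shifting the contour gives
\begin{equation}\label{symbol}
|\partial^kh^\pm(\xi)|\le C\|p\||\xi|^{-s-k},\qquad|\partial^kV_p^\pm(y)|\le C\|p\||y|^{s-1-k},\qquad|s-\sigma|\le\eps,\ k\le2 .
\end{equation}
For $V_p:=V_p^++V_p^-$ and $y>0$ we have
\begin{equation}\label{V}
V_p(\pm y)=\frac1{2\pi i}\int(Up)_\pm\frac{\Gamma(1-w)}{2\pi}(iy)^{w-1}dw .
\end{equation}
Since $U\Lambda_a=M^{w-1/2}\alpha_a$, this yields the continuous counterpart of \eqref{transpose}:
\begin{equation}\label{model}
V_{\Lambda_ap}(y)=\sqrt M\big(1_{a=0}1_{y>0}V_p^+(My)+1_{a=M-1}1_{y<0}V_p^-(My)\big).
\end{equation}
For $1/N\le t\le1$ and $y\in[-\frac12,\frac12)$ put
\[
v_{p,t}(y):=t^{-1}V_p(y/t)\,1_{|y|\ge1/(2N)},\qquad\eta(t):=t^\eps+(Nt)^{-\eps}.
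\]

\begin{lemma}\label{l:compare}
There are functions $\tilde v_{p,t}$, linear in $p$, such that
\[
\|\tilde v_{p,t}-v_{p,t}\|^*_\sigma+\|B_a^\top\tilde v_{p,t}-\tilde v_{\Lambda_ap,t}\|^*_\sigma\le C\|p\|\,t^{-\sigma}\eta(t).
\]
\end{lemma}

\begin{proof}
Assume $\|p\|=1$. Let $\chi$ be supported in $1\le|\xi|\le n/2$ and equal to $1$ for $2\le|\xi|\le n/4$, with $|\xi^k\chi^{(k)}|\le C$ for $k\le2$. Set
\[
\tilde v^\pm:=\sum_l\chi(l+\theta)\,h^\pm(t(l+\theta))\,\epsilon_l,\qquad\tilde v_{p,t}:=\tilde v^++\tilde v^- .
\]
We claim that for $|y|\le\frac12$
\begin{equation}\label{pointwise}
\big|\tilde v^\pm(y)-t^{-1}V_p^\pm(y/t)1_{|y|\ge1/(2N)}\big|\le Ct^{\eps-\sigma}+C\frac{(Nt)^{-\sigma-\eps}}{|y|+N^{-1}}.
\end{equation}
For $|y|<1/(2N)$, estimate the sum termwise by \eqref{symbol} with $s=\sigma+\eps$. For the other $y$, use Poisson summation. By two integrations by parts, the non-zero translates contribute $O(t^{\eps-\sigma})$ in total. In the remaining integral we remove $\chi$. This costs $O(t^{\eps-\sigma})$ on $|\xi|\le2$ and, after one integration by parts, $O((Nt)^{-\sigma-\eps}/|y|)$ on $|\xi|\ge n/4$. So \eqref{pointwise} holds. Its right side has $\|\cdot\|^*_\sigma$ norm $O(t^{-\sigma}\eta(t))$, which is the first bound.

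By \eqref{transpose}, \eqref{model} and \eqref{pointwise}, the difference $B_a^\top\tilde v_{p,t}-v_{\Lambda_ap,t}$ is bounded by the right side of \eqref{pointwise} for $|y|\le1/(2M)$. For $|y|>1/(2M)$ the weight in $\|\cdot\|^*_\sigma$ is bounded. There $v_{\Lambda_ap,t}=O(t^{\eps-\sigma})$, while \eqref{symbol} and \eqref{pointwise} give
\[
|\tilde v^\pm(My)|\le Ct^{\eps-\sigma}(d(My)+N^{-1})^{\sigma-\eps-1}.
\]
This region thus contributes $O(t^{\eps-\sigma})$. It remains to apply the first bound to $\Lambda_ap$.
\end{proof}

The profiles $p^+:=(M^w\Gamma(w),0)$ and $p^-:=(0,-M^w\Gamma(w))$ satisfy $V_{p^\pm}(y)=1/(2\pi i(y\mp i/M))$. On the vertical segments of $\cZ$ define
\[
p_\zeta:=p^\pm\ \text{ if }a=0,\ \zeta=\pm it,\qquad p_\zeta:=e(\theta)p^\pm\ \text{ if }a=M-1,\ \zeta=1\pm it,
\]
and let $p_\zeta:=0$ in all other cases. Then, for all $\zeta\in\cZ$,
\begin{equation}\label{vzeta}
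\|v_\zeta-\tilde v_{p_\zeta,t}\|^*_\sigma\le Ct^{-\sigma}\eta(t).
\end{equation}
Indeed, if $p_\zeta\ne0$, then $v_\zeta=v_{p_\zeta,t}+O(1)$ except at a possible node $y=0$, which contributes $O(t^{-1}N^{\sigma-1})$. On the other vertical segments $\Re g_a(\zeta)\notin\Z$, so $\|v_\zeta\|^*_\sigma\le C\log(2/t)$. On the rest of $\cZ$ we have $\eta(t)\ge1$, and Lemma~\ref{l:norms} applies.

\section{Proofs of Propositions \ref{p:upper} and \ref{p:zeros}}\label{sec:props}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R/\Z$. We use the following standard facts, see \cite[Chapter 7]{Du} and \cite{HMW}. If $\mathcal MW\le CW$, then $\int_IW\int_IW^{-1}\le C|I|^2$ for all arcs $I$, the operator $\mathcal M$ is bounded on $L^2(W)$ and on $L^2(W^{-1})$, and the partial sums of Fourier series are uniformly bounded on $L^2(W)$.

\begin{proof}[Proof of Proposition \ref{p:upper}]
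Fix $r>P$. We first construct a weight by Rubio de Francia's iteration. The Cauchy--Schwarz inequality gives
\[
\int_0^1|Sf|^2W\le\int_0^1|f|^2\,\mathcal UW,\qquad\mathcal UW(y):=|\cA|\,1_{\lfloor My\rfloor\in\cA}\,W(My).
\]
The norm of $\mathcal U$ on $L^s$ is $|\cA|(|\cA|/M)^{1/s}$, which is below $r^2$ for some $s>1$. For small $\delta>0$, the positive sublinear operator
\[
\mathcal RW:=r^{-2}\mathcal UW+\delta\sum_{k=0}^{M-1}\mathcal MW(\cdot+k/M)
\]
then has norm below $1$ on $L^s$. The weight $W:=\sum_{k\ge0}\mathcal R^k1$ does not depend on $N$ and satisfies $\mathcal RW\le W$. Hence $\|S\|\le r$ on $L^2(W)$, $\mathcal MW\le CW$, and $W$ is comparable to its translates by multiples of $1/M$. In the rest of the proof, all norms refer to $L^2(W)$.

Next we estimate the trace norm of $K$. With $I=\{d\le t\}$ we have $t/(t+d)\le C\mathcal M1_I$, so
\[
\int_0^1\frac{t^2}{(t+d)^2}W^{\pm1}\le C\int_IW^{\pm1}.
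\]
For $f\in\cT$, the de la Vall\'ee Poussin kernel gives $|f(q_j)|\le C\int_0^1N(1+Nd(y-q_j))^{-2}|f(y)|\,dy$. Together with \eqref{Kbounds} and $t\ge1/N$, this yields
\[
|\la v_\zeta,f\ra|\le C\int_0^1\frac{|f(y)|\,dy}{t+d(My)}\le\frac Ct\Big(\int_IW^{-1}\Big)^{1/2}\|f\|,\qquad\|\psi_\zeta\|\le C\Big(\int_IW\Big)^{1/2}.
\]
So the rank one operators in \eqref{K} are uniformly bounded, and $K:\cT\to L^2(W)$ has trace norm $\|K\|_1\le C\log N$.

Let $\Pi_W$ be the orthogonal projection of $L^2(W)$ onto $\cT$, and let $\Pi$ be the Fourier projection onto $\cT$. Then $\|\Pi\|\le C$. The operator $A:=\Pi_WS|_\cT$ satisfies $\|A\|\le r$, $B=A+\Pi_WK$ and $A-S=(1-\Pi_W)K$ on $\cT$. Telescoping gives
\[
A^k=\Pi S^k|_\cT+\sum_{j=0}^{k-1}\Pi S^j(1-\Pi_W)KA^{k-1-j}.
\]
Write $g_\ba:=g_{a_k}\circ\dots\circ g_{a_1}$. The map $q\mapsto q-g_\ba(q)$ is affine with slope in $[\frac12,1)$. Computing the trace in the Fourier basis, we find
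\[
|\Tr\Pi S^k|_\cT|\le M^{-k/2}\sum_{\ba\in\cA^k}\int_0^1|D_N(g_\ba(q)-q)|\,dq\le CP^k\log N .
\]
Thus $|\Tr A^k|\le Ckr^k\log N$, and $\log\det(1-zA)=O(\log N)$ on compact subsets of $|z|<1/r$. The assertion follows from
\[
|\det(1-zB)|\le|\det(1-zA)|\exp\big(|z|\,\|(1-zA)^{-1}\|\,\|K\|_1\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zeros}]
By Lemma~\ref{l:geometry}, each point of $\cD$ lies in a bounded connected open set $G\ni0$ such that, for some $\sigma$, we have $1/z\notin\Sigma_\sigma$ for all $z\in\overline G$. It suffices to bound the number of zeros in compact subsets of such a set.

For $z\in\overline G$, the operator $(1-zS)^{-1}$ is uniformly bounded in $\|\cdot\|_\sigma$ by Lemma~\ref{l:norms}. The matrix $(1-z\Lambda(w))^{-1}$ is uniformly bounded on $\Re w=\sigma$, and hence on a strip $|\Re w-\sigma|\le\eps$. So the profiles $p_\zeta(z):=(1-z\Lambda)^{-1}p_\zeta$ have bounded norms. Define
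\[
K(z)f:=\sum_{a\in\cA}\int_\cZ\psi_\zeta\,\la\tilde v_{p_\zeta(z),t},f\ra\,\frac{d\zeta}t,\qquad Q(z):=\cI_N(1-zS)^{-1}(1+zK(z)).
\]
Then $Q(z)$ is a holomorphic family of operators on $\cT$. Since $B=S+K$,
\[
Q(z)(1-zB)=1+Y(z),\qquad Y(z):=z\,\cI_N(1-zS)^{-1}\big(K(z)(1-zB)-K\big).
\]
The operator $K(z)(1-zB)-K$ is a sum over $a$ of integrals \eqref{K}, with $v_\zeta$ replaced by
\[
z\big(\tilde v_{\Lambda p_\zeta(z),t}-B^\top\tilde v_{p_\zeta(z),t}\big)+\big(\tilde v_{p_\zeta,t}-v_\zeta\big).
\]
By Lemma~\ref{l:compare} and \eqref{vzeta}, this function has $\|\cdot\|^*_\sigma$ norm $O(t^{-\sigma}\eta(t))$. Also $\|(1-zS)^{-1}\psi_\zeta\|_\sigma\le Ct^\sigma$ and $\int_\cZ\eta(t)|d\zeta|/t\le C$. Conjugate the matrix of $Y(z)$ in the nodal basis by $\diag((d(q_j)+N^{-1})^\sigma)$. These bounds show that the entries in its $k$-th column are at most $y_k$, where $\sum_ky_k\le C$. Expansion in principal minors and Hadamard's inequality give
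\[
|\det(1+Y(z))|\le\sum_{m\ge0}\frac{m^{m/2}C^m}{m!}<\infty .
\]
The functions $\det(1+Y(z))$ are therefore uniformly bounded on $G$, and they equal $1$ at $z=0$. By the theorems of Montel and Hurwitz, they have a bounded number of zeros in each compact subset of $G$. The same holds for their holomorphic factor $\det(1-zB)$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

In this section the constants in $\lesssim$ and $O(\cdot)$ are at most $C^T$. We begin with a lemma on the behaviour of $B_a$ at the lattice scale.

Index both the nodes $q_j$ and the functions $\epsilon_j$ by the integers $j$ with $q_j\in[-\frac12,\frac12)$. Let $A_a$ be either the matrix of $B_a$ in the nodal basis or the matrix of $B_a^\top$ in the basis $(\epsilon_j)$. Extended by zero, it is a contraction on $\ell^2(\Z)$. For $u\in\ell^2(\Z)$ put
\[
[u]:=\sup_{J\ge0}(1+J)^{1/4}\|u1_{|j|\ge J}\| .
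\]

\begin{lemma}\label{l:local}
There are contractions $\mathbf A_a$, independent of $N$ and zero unless $a$ is a corner letter, such that
\[
[A_au]+[\mathbf A_au]\le C[u],\qquad\|A_au-\mathbf A_au\|\le CN^{-1/5}[u].
\]
\end{lemma}

\begin{proof}
Let $|k|\le n/4$ and $\Delta:=j+\theta-M(k+\theta)$. By \eqref{Ba} and \eqref{transpose}, the entry $(j,k)$ of either matrix is $\sqrt MN^{-1}\kappa(\Delta/N)$ times
\[
1_{a=0}(1-e(\Delta/M))\quad\text{if }k\ge0,\qquad1_{a=M-1}(e(-\Delta/M)-1)\quad\text{if }k<0,
\]
understood as a limit if $\Delta=0$. Here $|\Delta|\le7N/8$. So these entries are at most $C/(1+|j-Mk|)$, and they lie within $C/N$ of the entries of a fixed matrix $\mathbf A_a$. As an entrywise limit of contractions, $\mathbf A_a$ is a contraction.

To bound the norm of $A_au$ or $\mathbf A_au$ on $|j|\ge J$, split $u$ into its part on $|k|>J/(4M)$ and dyadic pieces with $1+|k|\sim2^i\le CJ$. The first part contributes at most $CJ^{-1/4}[u]$. By a Hilbert--Schmidt estimate, the $i$-th piece contributes at most $C(2^i/J)^{1/2}2^{-i/4}[u]$. Summing gives the first bound. Truncating input and output at $J=N^{4/5}$ then gives $\|A_au-\mathbf A_au\|\le C(J^{-1/4}+J/N)[u]$.
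\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Telescoping $B_a=S_a+K_a$ and using \eqref{K}, we get
\begin{equation}\label{split}
\Tr(B_{a_1}\cdots B_{a_T})=\Tr(\cI_NS_{a_1}\cdots S_{a_T}|_\cT)+\sum_{j=0}^{T-1}\int_\cZ I_j(\zeta)\frac{d\zeta}t,
\end{equation}
where
\[
I_j(\zeta):=\la v_\zeta,B_{a_{j+2}}\cdots B_{a_T}\cI_Nf\ra,\qquad f:=S_{a_1}\cdots S_{a_j}\psi_\zeta,
\]
and $v_\zeta,\psi_\zeta$ belong to the letter $a:=a_{j+1}$. Since $d(q)\le Md(g_{a_i}(q))$, we have $|f|\lesssim t/(t+d)$. Let $\delta:=1/20$.

\smallskip
\emph{Step 1: the first term.} Let $x_0$ be the periodic point of $\ba$, and put $u_k:=N(q_k-x_0)$, $\xi:=\sum_ia_iM^{-i}$ and $s:=1-M^{-T}$. In the nodal basis the first term of \eqref{split} equals
\[
M^{-T/2}e(N\mathcal S_\ba)\,\frac1N\sum_{k=0}^{N-1}\big(e(\xi u_k)-e((\xi-s)u_k)\big)\kappa(-su_k/N).
\]
Write $\kappa(-sx)=1/(2\pi isx)+\kappa_1(x)$. The supremum and the variation of $\kappa_1$ on $[-1,1]$ are $O(1)$.

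Suppose that $\ba$ is not a constant word of corner letters. Then $\xi$, $s-\xi$ and $x_0$ lie in $[M^{-T},1-M^{-T}]$. By summation by parts, we may drop $\kappa_1$ and extend the sum to $k\in\Z$, with error $O(1/N)$. The normalized sum becomes
\[
\frac1s\sum_{k\in\Z}\int_{\xi-s}^\xi e(yu_k)\,dy=\frac1s,
\]
by convergence of a Fourier series at the interior point $y=0$. This gives the Gutzwiller term.

For a constant word of corner letters, $e(N\mathcal S_\ba)=1$ and $(\xi,x_0)$ is $(0,0)$ or $(s,1)$. One exponential does not oscillate. It produces a harmonic sum and a Riemann sum for $\kappa_1$, while the other produces a convergent series. So the first term of \eqref{split} equals
\begin{equation}\label{firstlog}
\frac{M^{-T/2}}{2\pi i(1-M^{-T})}\log N+\text{const}+O(1/N).
\end{equation}

\smallskip
\emph{Step 2: removing oscillations.} Let $\zeta\in\cZ_0$ with $t>1/N$. Except at $O(1)$ nodes, $f$ is a combination, with bounded coefficients, of two functions $e(N\xi q)\,t\kappa(g(q)-\zeta)$. Here $g=g_{a_j}\circ\dots\circ g_{a_1}$ and $\xi\in[0,1]\cap M^{-j-1}\Z$. The values of $\xi$ arise from $a/M$ and $(a+1)/M$ by the maps $\xi\mapsto(\xi+a_i)/M$. So $\xi$ can be an integer only if $a_1=\dots=a_{j+1}$ is a corner letter. On the nodes, the term with integer $\xi$ equals
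\[
\Psi(q):=M^{-(j+1)/2}\,t\cdot\begin{cases}-\kappa(M^{-j}q-\zeta),&a_1=\dots=a_{j+1}=0,\\ \kappa(1-M^{-j}(1-q)-\zeta),&a_1=\dots=a_{j+1}=M-1,\\ 0,&\text{otherwise},\end{cases}
\]
which does not depend on $N$. The functions $t\kappa(g(\cdot)-\zeta)$ have bounded supremum and variation. We sum the oscillating terms by parts and compare the remaining one with its integral. For every function $v$ on $[0,1)$ this gives
\begin{equation}\label{osc}
\la v,f\ra=\int_0^1v\Psi+O\big(N^{-1}(\sup|v|+\operatorname{Var}v)\big).
\end{equation}

\smallskip
\emph{Step 3: the range $t\ge N^{-\delta}$.} Expanding $\kappa$ in a geometric series gives $v_\zeta=\sum_lu_l\epsilon_l$, where $u$ does not depend on $N$ and $|u_l|\le e^{-2\pi|l+\theta|t/M}$. Thus $[u]\le Ct^{-3/4}$, and the indices $|l|\ge N/2-1$ are negligible. Put $\mathbf u:=\mathbf A_{a_T}\cdots\mathbf A_{a_{j+2}}u$ and $J:=N^{1/3}$. Lemma~\ref{l:local} and $|f|\lesssim1$ give
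\[
I_j(\zeta)=\sum_{|l|\le J}\mathbf u_l\la\epsilon_l,f\ra+O(t^{-3/4}N^{-1/12}).
\]
Applying \eqref{osc} to each $\epsilon_l$ costs $O(t^{-3/4}J^{3/2}/N)$ in total. Restoring the tail by Bessel's inequality, we obtain
\begin{equation}\label{outer}
I_j(\zeta)=\sum_{l\in\Z}\mathbf u_l\int_0^1\epsilon_l\Psi+O(N^{-c}).
\end{equation}
The main term is a function of $\zeta$ independent of $N$. It vanishes unless all $a_i$ are corner letters.

\smallskip
\emph{Step 4: the range $t\le N^{\delta-1}$.} Write $\zeta=b+\zeta'/N$ with $b\in\{0,1\}$. In the variable $\zeta'$, the contour and the measure $d\zeta/t$ do not depend on $N$. Replacing $\kappa$ by its polar part in Lemma~\ref{l:K} shows that, for $0\le x\le\frac12$,
\[
\psi_\zeta(x)=F_0(Nx)+O(t),\qquad\psi_\zeta(1-x)=F_1(Nx)+O(t),
\]
where $F_0,F_1$ depend on $\zeta'$ but not on $N$. Each $S_{a_i}$ preserves this form, and the new $F_0$ (respectively $F_1$) is zero unless $a_i=0$ (respectively $a_i=M-1$). Hence $f(q_k)=\mathbf f_k+O(t)$ for a sequence $\mathbf f$ independent of $N$, and both sequences are $O(Nt/(1+|k|))$.

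In the same way, $N^{-1}v_\zeta(q_k)=\mathbf v_k+O(1/N)$ for $|k|\le n/4$, where $\mathbf v$ is independent of $N$ and vanishes unless $a$ is a corner letter. By \eqref{Kbounds}, the sequences $(N^{-1}v_\zeta(q_k))_k$ and $\mathbf v$ are bounded in $\ell^2$. Lemma~\ref{l:local} now yields
\begin{equation}\label{inner}
I_j(\zeta)=\sum_{k\in\Z}\mathbf v_k(\mathbf A_{a_{j+2}}\cdots\mathbf A_{a_T}\mathbf f)_k+O(N^{\delta-1/5}).
\end{equation}
The main term is a function of $b$ and $\zeta'$ independent of $N$. It vanishes unless all $a_i$ are corner letters.

\smallskip
\emph{Step 5: the range $\frac12N^{\delta-1}\le t\le2N^{-\delta}$.} Take $\sigma=\frac12$, $\eps=\frac14$ and $L:=\Lambda_{a_T}\cdots\Lambda_{a_{j+2}}$. By Lemma~\ref{l:norms}, any product of at most $T$ operators $B_{a_i}$ maps $\cI_Nf$ to a function of $\|\cdot\|_\sigma$ norm $O(t^\sigma\log N)$. So \eqref{vzeta} and repeated use of Lemma~\ref{l:compare} give
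\[
I_j(\zeta)=\la v_{Lp_\zeta,t},f\ra+O(\eta(t)\log N).
\]
By \eqref{symbol}, the supremum and the variation of $v_{Lp_\zeta,t}$ are $O(t^{-3/4}N^{1/4})$. Thus \eqref{osc} gives
\[
I_j(\zeta)=\int_{-1/2}^{1/2}t^{-1}V_{Lp_\zeta}(y/t)\Psi(y)\,dy+O(N^{-c}).
\]
The integral vanishes unless $a_1=\dots=a_{j+1}=a$ is a corner letter and $p_\zeta\ne0$. Assume this. Let $H:=\R$ if $j=0$. If $j\ge1$, let $H$ be the positive half-line for $a=0$ and the negative half-line for $a=M-1$. For $a=0$ and $\zeta=\pm it$ we have on $[-\frac12,\frac12)$
\[
\Psi(y)=M^{-(j+1)/2}\frac{t\,1_H(y)}{2\pi i(M^{-j}y\mp it)}+O(t).
\]
For $a=M-1$ and $\zeta=1\pm it$ there is an extra factor $-e(-\theta)$. It cancels against the factor $e(\theta)$ in $p_\zeta$ and the opposite orientation of that side of $\cZ_0$. By \eqref{symbol}, dropping the $O(t)$ term and extending the integral to $\R$ cost $O(t^{3/4})$. Hence any subrange $t_1\le t\le t_2$ contributes $J_j\log(t_2/t_1)+O(N^{-c})$ to \eqref{split}, where
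\[
J_j=-\frac{M^{-(j+1)/2}}{2\pi}\sum_\pm\int_H\frac{V_{Lp^\pm}(y)}{M^{-j}y\mp i}\,dy .
\]
If $a_1,\dots,a_{j+1}$ are not all equal to one corner letter, the same holds with $J_j:=0$.

\smallskip
\emph{Step 6: the coefficient of $\log N$.} For signs $\varsigma,\varsigma'$,
\[
\int_0^\infty\frac{(iy)^{w-1}\,dy}{\varsigma M^{-j}y-\varsigma'i}=\varsigma'M^{jw}\frac\pi{\sin\pi w}\,(1+\tau^{-1}X)_{\varsigma'\varsigma}.
\]
Insert \eqref{V} into $J_j$ and use $\Gamma(w)\Gamma(1-w)=\pi/\sin\pi w$ together with
\[
-\frac{1+\tau^{-1}X}{4\sin^2\pi w}=\frac\tau{1-\tau^2}U^{-1}X,\qquad U\Lambda_{a_i}U^{-1}=M^{w-1/2}\alpha_{a_i}U^{-1}.
\]
With $\alpha_H:=1$ for $j=0$ and $\alpha_H:=\alpha_a$ for $j\ge1$, the result is
\[
J_j=\frac1{2\pi i}\int_{\Re w=1/2}M^{T(w-1/2)}\Phi_j\,dw,\qquad\Phi_j:=\frac\tau{1-\tau^2}\Tr\big(\alpha_H\,\alpha_{a_T}U^{-1}\cdots\alpha_{a_{j+2}}U^{-1}X\big).
\]
All $J_j$ vanish unless $\ba$ consists of corner letters, which we now assume.

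If $\ba$ is not constant, cyclicity of the trace lets us assume from the start that $a_T\ne a_1$. Then only $j=0$ contributes, and $\Phi_0=\tau^{2\ell}(1-\tau^2)^{-T}$. If $\ba$ is constant, then $\Phi_j=\tau^2(1-\tau^2)^{j-T}$ for $j\le T-2$ and $\Phi_{T-1}=0$. In both cases $\sum_jJ_j=\frac1{2\pi i}\int F\,dw$ with
\[
F(w):=\Tr(\Lambda_{a_T}\cdots\Lambda_{a_1})-1_{\ell=0}\,\frac{M^{T(w-1/2)}}{1-\tau^2}.
\]
This function decays exponentially as $|\Im w|\to\infty$ and satisfies $F(w-1)=M^{-T}F(w)$. Moving the contour to $\Re w=-\frac12$ gives $\sum_jJ_j=\Res_0F/(1-M^{-T})$. If $\ell=0$, the contribution of the second term of $F$ cancels the coefficient in \eqref{firstlog}. By \eqref{res}, the total coefficient of $\log N$ is $\mu_\ba$.

\smallskip
\emph{Step 7: conclusion.} Let $\Delta_N$ be the trace in \eqref{trace} minus the Gutzwiller term and $\mu_\ba\log N$. For $N\le N'\le2N$, apply the previous steps in dimension $N'$, cutting $\cZ$ at $t=N^{-\delta}$ and at $t=N^\delta/N'$. The integrals of the main terms in \eqref{outer} and \eqref{inner} then do not depend on $N'$. The middle range has logarithmic length $\log N'-2\delta\log N$. The errors remain $O(N^{-c})$ after integration, with a smaller $c$, since $\cZ$ has measure $O(\log N)$. Hence $|\Delta_N-\Delta_{N'}|\lesssim N^{-c}$.

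Summing over dyadic ranges shows that $b_\ba:=\lim\Delta_N$ exists and that \eqref{trace} holds for $N\ge N_0(M)$. Since $|\mu_\ba|\lesssim1$ and the trace is at most $N$ in modulus, it follows that $|b_\ba|\lesssim1$. Increasing $C$ then covers $N<N_0$. If some letter is not a corner letter, all main terms in Steps 3--5 vanish, and $b_\ba=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} N. L. Balazs and A. Voros, \emph{The quantized baker's transformation}, Ann. Physics 190 (1989), 1--31.
\bibitem{Du} J. Duoandikoetxea, \emph{Fourier Analysis}, Amer. Math. Soc., 2001.
\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Resonances for open quantum maps and a fractal uncertainty principle}, Comm. Math. Phys. 354 (2017), 269--316.
\bibitem{Er1} L. Ermann, \emph{Fractal period locking and action-quantized resonances in the open quantum baker map}, arXiv:2610.23573.
\bibitem{Er2} L. Ermann, \emph{The Thue--Morse route to chaos in the open quantum baker map}, arXiv:2611.28242.
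\bibitem{FG} E. Fedele and M. Gebert, \emph{On determinants identity minus Hankel matrix}, Bull. Lond. Math. Soc. 51 (2019).
\bibitem{GR} P. Gaspard and S. A. Rice, \emph{Semiclassical quantization of the scattering from a classically chaotic repellor}, J. Chem. Phys. 90 (1989), 2242--2254.
\bibitem{Hi} I. I. Hirschman, \emph{The spectra of certain Toeplitz matrices}, Illinois J. Math. 11 (1967), 145--159.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{Ik} M. Ikawa, \emph{Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier 38 (1988), 113--146.
\bibitem{No} S. Nonnenmacher, \emph{Spectral problems in open quantum chaos}, Nonlinearity 24 (2011), R123--R167.
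\bibitem{NZ1} S. Nonnenmacher and M. Zworski, \emph{Distribution of resonances for open quantum maps}, Comm. Math. Phys. 269 (2007), 311--365.
\bibitem{NZ2} S. Nonnenmacher and M. Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. 203 (2009), 149--233.
\bibitem{Sa} M. Saraceno, \emph{Classical structures in the quantized baker transformation}, Ann. Physics 199 (1990), 37--60.
\bibitem{SV} M. Saraceno and A. Voros, \emph{Towards a semiclassical theory of the quantum baker's map}, Physica D 79 (1994), 206--268.
\bibitem{SS} P. Schmidt and F. Spitzer, \emph{The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. 8 (1960), 15--38.
\bibitem{TVS} F. Toscano, R. O. Vallejos and M. Saraceno, \emph{Boundary contributions to the semiclassical traces of the baker's map}, Nonlinearity 10 (1997); arXiv:chao-dyn/9703005.
\bibitem{Wi} H. Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. 121 (1966), 1--35.
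\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
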